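\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\half}{\tfrac12}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\res}{res}

\title{The quantum anomaly of Killing tensors in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  By a theorem of Carter, every Killing tensor of rank two on a vacuum
  spacetime is the symbol of an operator commuting with the wave
  operator. We show that this fails in every higher rank. We determine
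  the Kasner metrics for which it fails; they exist precisely in
  dimensions $D\ge8$. In an example of dimension $26$, no change in the
  lower order terms of the wave operator restores all of the classical
  symmetries.
\end{abstract}

\section{Introduction}

\subsection{Killing tensors and symmetry operators}

Consider a free particle on a Lorentzian manifold $(M,g)$ of dimension
$D$. Let $\CO$ be the algebra of smooth complex functions on $T^*M$
that are polynomial in the momenta, graded by their degree in the
momenta. We assign to $\partial_a$ the symbol $p_a$, so that
$\{p_a,x^b\}=\delta_a^b$. The Hamiltonian
\begin{equation*}
  h = g^{ab}p_ap_b
\end{equation*}
is the symbol of the wave operator $\Box=\nabla^a\nabla_a$. A Killing
tensor of rank $k$ is an element $K\in\CO$ of degree $k$ such that
$\{h,K\}=0$.

Let $P$ be a second order operator with symbol $h$. We say that $K$ is
\emph{$P$-quantizable} if it is the order $k$ symbol of a differential
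operator of order at most $k$ that commutes with $P$. No condition is
placed on the lower order terms of this operator. When $P=\Box$, we
simply say that $K$ is \emph{quantizable}. The quantizable tensors
span a graded subalgebra of $\CO$.

Killing vectors are always quantizable. Carter \cite{Carter} proved
that if $g$ is an Einstein metric and $K$ is a Killing tensor of rank
two, then
\begin{equation*}
  [\Box,\nabla_aK^{ab}\nabla_b]=0 .
\end{equation*}
(See \cite{DV} for a detailed treatment.) Bolsinov, Matveev, Miranda
and Tabachnikov \cite[Problem~7.11]{BMMT} ask for conditions on a
metric under which Killing tensors of all ranks are quantizable.
Carter's theorem makes the Einstein equations the first condition to
test. We will show that they do not suffice.

\subsection{Kasner metrics}

Let $n=D-1$, and let $M=I\times\Omega$, where $I\subset\R$ is an open
interval and $\Omega\subset\R^n$ is a product of open intervals. The
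intervals are arbitrary, so our results are both local and global.
Given $\mu>0$ and real numbers $b_1,\dots,b_n$, let
\begin{equation*}
  g = - e^{\mu\tau} d\tau^2 + \sum_{i=1}^n e^{(\mu-b_i)\tau} (dx^i)^2 .
\end{equation*}
Setting $t=(2/\mu)e^{\mu\tau/2}$ and $a_i=1-b_i/\mu$, and rescaling
the coordinates $x^i$, this takes the familiar form
$-dt^2+\sum_it^{2a_i}(dx^i)^2$. We impose Kasner's conditions
\begin{equation*}
  \sum_i a_i = \sum_i a_i^2 = 1 ,
\end{equation*}
under which $g$ is Ricci-flat, and we exclude the flat case, in which
some $a_i$ equals $1$. By a \emph{Kasner metric} we always mean a
metric of this kind. All of the $b_i$ are then positive, and the $a_i$
take both signs. Rescaling $\tau$ multiplies $\mu$ and the $b_i$ by a
common factor.

Denote the momentum conjugate to $\tau$ by $p_0$. Since
$|\det g|^{1/2}=e^{\mu\tau}$, we have
\begin{align*}
  h &= e^{-\mu\tau} \Bigl( - p_0^2 + \sum_i e^{b_i\tau}p_i^2 \Bigr) , &
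  \Box &= e^{-\mu\tau} \Bigl( - \partial_\tau^2
         + \sum_i e^{b_i\tau}\partial_i^2 \Bigr) .
\end{align*}
The vector field $Z=2\partial_\tau+\sum_ib_ix^i\partial_i$ is a
homothety; let $z=2p_0+\sum_ib_ix^ip_i$ be its symbol. The following
functions are Killing tensors of rank at most two:
\begin{equation}
  \label{standard}
  h , \qquad p_i , \qquad x^ip_j-x^jp_i \quad (b_i=b_j) , \qquad
  zp_i-\mu hx^i \quad (b_i=\mu) .
\end{equation}

Let $B$ be the set $\{\mu,b_1,\dots,b_n\}$, taken without
multiplicities. Call the metric \emph{resonant} if
\begin{equation*}
  B = \{ 2r\epsilon , (2r+1)\epsilon , \dots , (2r+\ell)\epsilon \}
\end{equation*}
for some real number $\epsilon>0$ and integers $r,\ell\ge1$.

Our main result, Theorem~\ref{main}, has two parts. The quantizable
Killing tensors of a Kasner metric are exactly the polynomials in the
tensors \eqref{standard}, and there are further Killing tensors if and
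only if the metric is resonant. Resonant metrics exist if and only if
$D\ge8$, and they give counterexamples to the extension of Carter's
theorem in every rank $k\ge3$. The simplest is the eleven-dimensional
vacuum
\begin{equation}
  \label{g11}
  g = - e^{3\tau}d\tau^2 + e^\tau \sum_{i=1}^6 (dx^i)^2 + (dx^7)^2
  + e^{-\tau} \sum_{i=8}^{10} (dx^i)^2 ,
\end{equation}
on which the Killing tensor
\begin{equation}
  \label{K11}
  K = 2e^{-\tau}p_0p_1p_7 + x^1p_7 \bigl( p_7^2-h \bigr)
  + 2x^7p_1 \bigl( p_8^2+p_9^2+p_{10}^2 \bigr)
\end{equation}
is not quantizable on any nonempty open set.

\subsection{The Moyal bracket}

Let $P=\Box+e^{-\mu\tau}W(\tau)$, where $W$ is a smooth complex
function. Conjugate all differential operators by $e^{\mu\tau/2}$,
which changes neither orders nor principal symbols, and identify them
with elements of $\CO$ by their complete Weyl symbols in the
coordinates $(\tau,x^i)$. The operator $e^{\mu\tau/2}Pe^{-\mu\tau/2}$
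equals its formal transpose. Its Weyl symbol is therefore even in the
momenta, and has the form $h+V_0$, with $V_0$ of degree zero.

The commutator of operators becomes the Moyal bracket
\begin{equation*}
  [F,G] = \sum_{j=0}^\infty \frac{1}{4^j(2j+1)!} \, \Pi^{2j+1}(F,G) .
\end{equation*}
Here $\Pi^m$ is the $m$th power of the Poisson bidifferential
operator; it lowers the total degree in the momenta by $m$. Hence
\begin{equation*}
  [h+V_0,-] = \delta_0 + \delta_1 + \delta_2 + \cdots ,
\end{equation*}
where $\delta_0=\{h,-\}$ and $\delta_j$ has degree $1-2j$. The
filtration by degree, which takes the place of the expansion in
$\hbar$, gives a spectral sequence whose first page is the kernel and
cokernel of $\delta_0$. We call the class of $\delta_1K$ in the
cokernel the \emph{anomaly} of the Killing tensor $K$. The following
lemma lets us test it using any convenient ordering of $K$.

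\begin{lemma}
  \label{moyal}
  Let $\widehat K$ be an operator of order $k$ with symbol $K$.
  Suppose that $[P,\widehat K]$ has order at most $k-1$, and let $A$
  be its symbol of order $k-1$. If $K$ is $P$-quantizable, then
  $A=\{h,L\}$ for some $L\in\CO$ of degree $k-2$.
\end{lemma}
\begin{proof}
  Subtract from $\widehat K$ an operator with symbol $K$ that commutes
  with $P$. This leaves the commutator with $P$ unchanged, and the
  difference has Weyl symbol $F_{k-1}+F_{k-2}+\cdots$, with $F_j$ of
  degree $j$. The component of degree $k-1$ of its Moyal bracket with
  $h+V_0$ is $\delta_0F_{k-2}$.
\end{proof}

In Section~2, we find the kernel of $\delta_0$, and as much of its
image as we need. In Section~3, we show that the anomaly is detected
by a residue, and prove the main result. In Section~4, we allow
arbitrary corrections to the wave operator. We do not know whether
Carter's theorem extends to higher rank for general Lorentzian vacuum
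metrics of dimension $4\le D\le7$.

In constant curvature, Killing tensors of every rank are quantizable;
see Michel, Somberg and \v{S}ilhan \cite{MSS}, and Eastwood
\cite{Eastwood} for the conformal analogue. Michel, Radoux and
\v{S}ilhan \cite{MRS} determine the obstruction in rank two for the
conformal Laplacian of an arbitrary metric. The work closest to ours
is that of Gibbons, Houri, Kubiz\v{n}\'ak and Warnick \cite{GHKW}, who
construct Lorentzian metrics with Killing tensors of ranks three and
four. In some of their examples they obtain a symmetry operator only
after correcting the wave operator. Those metrics are not Einstein,
and so lie outside the scope of Carter's theorem. Cariglia and
Galajinsky \cite{CG} construct Ricci-flat metrics with higher rank
Killing tensors in signature $(2,q)$.

The use of the Moyal bracket to test classical integrals goes back to
Hietarinta \cite{Hietarinta}, who found that an anomaly may be
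cancelled by a correction to the potential. For such corrections on
curved spaces, see \cite{KKM,CDR}. The comparison of Poisson and Moyal
cohomology order by order in $\hbar$ appears in the work of Garay and
van Straten \cite{GvS} on integrable systems, and in that of Getzler
\cite{Getzler} on the spinning particle. Two further ingredients are
classical: the third order operator in Lemma~\ref{commutator} is the
one in the resolvent equation of Gelfand and Dickey \cite{GD}, and
Lemma~\ref{reduction} is a variant of Ostrowski's argument on
algebraic relations among indefinite integrals \cite{Ostrowski}.

\section{The Killing tensors of a Kasner metric}

It is convenient to treat $h,p_1,\dots,p_n$ as independent parameters,
and to allow division by polynomials in them. Let
\begin{align*}
  \Lambda &= \C[h,p_1,\dots,p_n] , & \K &= \C(h,p_1,\dots,p_n) , &
  \CF &= C^\infty(I)\otimes_\C\K .
\end{align*}
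A prime denotes the $\K$-linear derivation $d/d\tau$ of $\CF$. The
remaining momentum satisfies $p_0^2=U$, where
\begin{equation*}
  U = - he^{\mu\tau} + \sum_i p_i^2e^{b_i\tau}
  = \sum_{b\in B} U_b \, e^{b\tau} .
\end{equation*}
The coefficients $U_b\in\Lambda$ involve disjoint sets of variables,
so they are algebraically independent and pairwise coprime.

The algebra $\CO$ is free over $C^\infty(M)\otimes\Lambda$, with basis
$\{1,p_0\}$. Thus the elements of $\CO$ that are polynomial in $x$
embed in $\CR[x]=\CR[x^1,\dots,x^n]$, where $\CR=\CF\oplus\CF p_0$.
The derivation $X=e^{\mu\tau}\{h,-\}$ extends $\K$-linearly to
$\CR[x]$. We have $X\tau=-2p_0$ and $Xp_0=-U'$, and so
\begin{align}
  \label{X}
  X(a+\xi p_0) &= - 2a'p_0 - \CL\xi , & Xx^i &= 2p_ie^{b_i\tau}
\end{align}
for $a,\xi\in\CF$, where
\begin{align}
  \label{L}
  \CL\xi &= 2U\xi'+U'\xi , &
  \CL e^{\nu\tau} &= \sum_{b\in B} (2\nu+b) \, U_b \, e^{(\nu+b)\tau} .
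\end{align}

\begin{lemma}
  \label{polynomial}
  If $L\in\CO$ and $XL$ is independent of $x$, then $L$ is polynomial
  in $x$.
\end{lemma}
\begin{proof}
  We may assume that $L$ is homogeneous. The derivatives $\partial_iL$
  are Killing tensors. The Killing tensors of a given rank on a
  connected manifold form a finite-dimensional space (see
  \cite{GL}). The vector fields $\partial_i$ and $Z$ act on this space
  by Lie derivative. Since $[\partial_i,Z]=b_i\partial_i$ and
  $b_i\ne0$, each $\partial_i$ acts nilpotently.
\end{proof}

Let $\CE\subset\CF$ be the $\K$-span of the exponentials
$e^{\nu\tau}$, $\nu\in\R$.

\begin{lemma}
  \label{ode}
  The operator $\CL$ is injective on $\CF$. If $\xi\in\CF$ and
  $\CL\xi\in\CE$, then $\xi\in\CE$.
\end{lemma}
\begin{proof}
  If $\CL\xi=0$, then $(\xi^2U)'=0$, so $\xi^2U=C\in\K$. For each
  $\tau\in I$, the polynomial $U(\tau)\in\Lambda$ is irreducible,
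  being a constant multiple of a monic linear polynomial in $h$. No
  two of these polynomials are proportional, since some $b_i$ differs
  from $\mu$. If $C\ne0$, each of them occurs in $C$ to an odd power,
  which is impossible. Hence $C=0$ and $\xi=0$.

  Now suppose that $\CL\xi\in\CE$. Clearing denominators, write
  $\xi=\sum_j\xi_jh^j$, with $\xi_j\in C^\infty(I)[p_1,\dots,p_n]$.
  The coefficient of $h^{j+1}$ in $\CL\xi$ is
  \begin{equation*}
    - e^{\mu\tau} (2\xi_j'+\mu\xi_j)
    + \sum_i p_i^2e^{b_i\tau} (2\xi_{j+1}'+b_i\xi_{j+1}) .
  \end{equation*}
  By descending induction on $j$, each $\xi_j$ lies in $\CE[\tau]$.
  If $\xi$ had degree $m>0$ in $\tau$, its leading coefficient
  $\eta\in\CE$ would satisfy $\CL\eta=0$, since $\CL\eta$ is the
  coefficient of $\tau^m$ in $\CL\xi$. This contradicts injectivity.
\end{proof}

By a \emph{linear integral}, we mean an element
\begin{equation*}
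  K = \xi p_0 + \sum_i c_ix^i , \qquad \xi\in\CF , \quad c_i\in\K ,
\end{equation*}
such that $XK=0$. By \eqref{X}, this is the equation
\begin{equation}
  \label{linear}
  \CL\xi = 2 \sum_i c_ip_ie^{b_i\tau} .
\end{equation}
Since $\CL$ is injective, $K$ is determined by the vector
$c\in\K^n$. We call $K$ \emph{standard} if $\xi\in\K$, and
\emph{exotic} otherwise. Clearing denominators and taking homogeneous
components, we see that every linear integral is a $\K$-linear
combination of linear integrals that are Killing tensors. These may be
taken to be standard if $K$ is.

\begin{lemma}
  \label{reduction}
  The kernel of $X$ on $\CR[x]$ is generated as a $\K$-algebra by the
  linear integrals. If $L\in\CR[x]$ and $XL\in\CF$, then
  \begin{equation*}
    XL = - \CL\eta + 2 \sum_i c_ip_ie^{b_i\tau}
  \end{equation*}
  for some $\eta\in\CF$ and $c_i\in\K$.
\end{lemma}
\begin{proof}
  By \eqref{X} and Lemma~\ref{ode}, the kernel of $X$ on $\CR$ is
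  $\K$. Suppose that $XL\in\CF$, and that $L$ has degree $d\ge1$ in
  $x$, with leading part $L_d$. The terms of degree $d$ in $XL$
  vanish, so $L_d\in\K[x]$.

  Let $C\subset\K^n$ be the space of vectors $c$ for which
  \eqref{linear} has a solution. If $d\ge2$, the terms of degree $d-1$
  in $XL$ also vanish. This shows that the coefficient of each
  monomial in the gradient $(\partial_1L_d,\dots,\partial_nL_d)$ lies
  in $C$. Therefore $L_d$ is a polynomial in the forms $\sum_ic_ix^i$,
  $c\in C$. Subtracting the same polynomial in the corresponding
  linear integrals lowers the degree of $L$ without changing $XL$.

  We are left with $L=a+\eta p_0+\sum_ic_ix^i$, where $c_i\in\K$. By
  \eqref{X}, $a\in\K$, and both assertions follow.
\end{proof}

It remains to solve \eqref{linear}. Let $\beta=\min B$, let
$u_b=U_b/U_\beta$ for $b\in B\setminus\{\beta\}$, and let $\Gamma$ be
the additive monoid generated by the numbers $b-\beta$. The binomial
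theorem defines a formal series
\begin{equation*}
  \phi = e^{-\beta\tau/2}
  \Bigl( 1 + \sum_{b\ne\beta} u_be^{(b-\beta)\tau} \Bigr)^{-1/2}
  = \sum_{\nu\in-\beta/2+\Gamma} \phi_\nu \, e^{\nu\tau} .
\end{equation*}
Since $\phi^2U=U_\beta$, we have $\CL\phi=0$. The coefficients
$\phi_\nu$ are polynomials in the independent variables $u_b$, and
\begin{equation}
  \label{positive}
  \phi_\nu>0 \quad \text{for all $\nu\in-\beta/2+\Gamma$, when every
    $u_b$ is set equal to $-1$.}
\end{equation}
Put $\phi_\nu=0$ for other values of $\nu$, and let $\phi_-$ be the
finite sum $\sum_{\nu<0}\phi_\nu e^{\nu\tau}$.

\begin{theorem}
  \label{classical}
  For every linear integral, $\xi\in\K\phi_-+\K$. Exotic linear
  integrals exist if and only if the metric is resonant.
\end{theorem}
\begin{proof}
  Let $\CE_B$ be the $\K$-span of the functions $e^{b\tau}$, $b\in B$.
  Note that $\CL1=U'\in\CE_B$.

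  Suppose that $\CL\xi\in\CE_B$. By Lemma~\ref{ode}, $\xi\in\CE$. If
  the largest exponent $\nu$ in $\xi$ were positive, then by \eqref{L}
  the exponent $\nu+\max B$ would occur in $\CL\xi$. Thus, after
  subtracting an element of $\K\phi_-+\K$, we may assume that all
  exponents in $\xi$ are negative and different from $-\beta/2$. All
  exponents in $\CL\xi$ are still at least $\beta$, because this is
  true of $\CL\phi_-=-\CL(\phi-\phi_-)$. If $\xi\ne0$ and $\nu$ is its
  smallest exponent, then \eqref{L} shows that $\nu+\beta<\beta$
  occurs in $\CL\xi$. Hence $\xi=0$, proving the first assertion.

  It follows that an exotic integral can exist only if
  $\CL\phi_-\in\CE_B$. This condition is also sufficient. If $\mu$ is
  one of the $b_i$, then $\xi=\phi_-$ solves \eqref{linear} for
  suitable $c_i$. Otherwise, add to $\phi_-$ an element of $\K$ so as
  to cancel the coefficient of $e^{\mu\tau}$ in $\CL\phi_-$; this is
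  possible since the corresponding coefficient of $\CL1$ is $-\mu h$.

  If the metric is resonant, the exponents in $\CL\phi_-$ are
  multiples of $\epsilon$ between $\beta$ and $\max B$. Thus
  $\CL\phi_-\in\CE_B$.

  Conversely, suppose that $\CL\phi_-\in\CE_B$, and let $-\epsilon$ be
  the largest negative element of $-\beta/2+\Gamma$. Given
  $b\in B\setminus\{\beta\}$, let $w=b-\epsilon$. The choice of
  $\epsilon$ implies that $-\epsilon+(b-\beta)\ge0$, that is,
  $w\ge\beta$. The coefficient of $e^{w\tau}$ in $\CL\phi_-$ is
  \begin{equation*}
    U_\beta \sum_{c\in B,\ c>w} (2w-c) \, u_c \, \phi_{w-c} .
  \end{equation*}
  If $\phi_{w-c}\ne0$, then $2w-c\ge w-\beta/2>0$. By
  \eqref{positive}, when all of the variables $u_c$ equal $-1$, no
  term of the sum is positive, and the term $c=b$ is negative. The
  coefficient is therefore nonzero, and $b-\epsilon\in B$. As this
  holds for every $b\ne\beta$ in $B$, we have
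  $B=\{\beta,\beta+\epsilon,\dots,\beta+\ell\epsilon\}$. Finally,
  $\Gamma$ is generated by $\epsilon$ and
  $-\epsilon\in-\beta/2+\Gamma$, so $\beta=2r\epsilon$ with $r\ge1$.
\end{proof}

For standard integrals, the denominators may be removed.

\begin{lemma}
  \label{denominators}
  A Killing tensor that is a polynomial over $\K$ in standard linear
  integrals is a polynomial over $\C$ in the tensors \eqref{standard}.
\end{lemma}
\begin{proof}
  Let $F$ be such a tensor. Write $NF=\sum_jf_jp_0^j$, with
  $f_j\in\Lambda[x]$ and with $N\in\Lambda$ nonzero of least degree.
  Suppose that $N$ has an irreducible factor $N_1$. At each complex
  zero of $N_1$, we have
  \begin{equation*}
    \sum_j f_{2j}U^j = \sum_j f_{2j+1}U^j = 0 , \qquad \tau\in I .
  \end{equation*}
  At a generic zero, not all of the $U_b$ vanish, so $U$ is a
  nonconstant function of $\tau$, and every $f_j$ vanishes. Thus $N_1$
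  divides every $f_j$, contrary to the choice of $N$. It follows that
  $F$ lies in the polynomial ring $\Lambda[x,p_0]=\Lambda[x,z]$.

  We have $Xz=2\mu he^{\mu\tau}$. On $\K[x,z]$, we may therefore write
  $X=2\sum_{b\in B}e^{b\tau}Y_b$, where
  \begin{equation*}
    Y_b = \sum_{b_i=b} p_i \frac{\partial}{\partial x^i}
    + \delta_{b\mu} \, \mu h \frac{\partial}{\partial z} .
  \end{equation*}
  If $K$ is a standard linear integral, then $Y_bK\in\K$, so $XK=0$
  implies that $Y_bK=0$ for all $b$. Hence $Y_bF=0$. The derivations
  $Y_b$ involve disjoint sets of variables, and each has the form
  $\sum_\alpha s_\alpha\,\partial/\partial t_\alpha$. The kernel of
  such a derivation of $\C[s,t]$ is generated by the $s_\alpha$ and
  the minors $s_\alpha t_\gamma-s_\gamma t_\alpha$. (This is a form of
  the first fundamental theorem for $\mathrm{SL}_2$; see \cite{DML}.)
  Up to scalars, these generators are the tensors \eqref{standard}.
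\end{proof}

\section{The anomaly: the wave operator}

Let $P=\Box+e^{-\mu\tau}W(\tau)$. We carry the potential $W$ through
the first calculation for use in Section~4. The operators
$P,\partial_1,\dots,\partial_n$ commute. Given
$a\in C^\infty(I)\otimes\Lambda$, let $\widehat a$ be the operator
obtained by substituting them for $h,p_1,\dots,p_n$, with functions of
$\tau$ placed on the left.

Let $K=\xi p_0+\sum_ic_ix^i$ be a linear integral that is a Killing
tensor of rank $k$. Write $\xi=\sum_m\xi_m(\tau)\,m$, where $m$ runs
over the monomials of $\Lambda$ of degree $k-1$ in the momenta. The
operator
\begin{equation*}
  \widehat K = \sum_m \bigl( \xi_m\partial_\tau - \half\xi_m' \bigr)
  \widehat m + \sum_i x^i \, \widehat c_i
\end{equation*}
has symbol $K$.

\begin{lemma}
  \label{commutator}
  We have $e^{\mu\tau}[P,\widehat K]=\widehat a$, where
  \begin{equation*}
    a = \half\xi''' - 2W\xi' - W'\xi .
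  \end{equation*}
  If $K$ is $P$-quantizable, then $a=XL$ for some $L\in\CO$ of degree
  $k-2$.
\end{lemma}
\begin{proof}
  Let $T=e^{\mu\tau}P=-\partial_\tau^2+\sum_ie^{b_i\tau}\partial_i^2+W$.
  Then $\partial_\tau^2=\widehat U+W$. For a function $f(\tau)$, we
  calculate that
  \begin{align*}
    e^{\mu\tau}[P,f\partial_\tau]
    &= [T,f\partial_\tau] + \mu fT
      = - 2f' \bigl( \widehat U+W \bigr) - f''\partial_\tau
      - f \bigl( \widehat{U'}+W' \bigr) , \\
    e^{\mu\tau}[P,f'] &= - 2f''\partial_\tau - f''' .
  \end{align*}
  Hence
  \begin{equation*}
    e^{\mu\tau} \bigl[ P , f\partial_\tau-\half f' \bigr]
    = - \widehat{\CL f} + \half f''' - 2Wf' - W'f .
  \end{equation*}
  Also, $e^{\mu\tau}[P,x^i]=2e^{b_i\tau}\partial_i$. The operators
  $\widehat m$ and $\widehat c_i$ commute with $P$, so the formula
  follows from \eqref{linear}. Since $a$ has degree $k-1$, the last
  assertion follows from Lemma~\ref{moyal}.
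\end{proof}

For the rest of this section, $W=0$. The lemma shows that a standard
linear integral that is a Killing tensor is quantizable. In
particular, the tensors \eqref{standard} are quantizable. For the
tensor \eqref{K11}, on the other hand, $\xi=2p_1p_7e^{-\tau}$, and
\begin{equation*}
  [\Box,\widehat K] = - e^{-4\tau} \partial_1\partial_7 .
\end{equation*}
We now show that such a remainder can never be removed.

\begin{lemma}
  \label{residue}
  An exotic linear integral that is a Killing tensor is not
  quantizable.
\end{lemma}
\begin{proof}
  By Theorem~\ref{classical}, the metric is resonant and
  $\xi=N\phi_-+\kappa$, with $N,\kappa\in\K$ and $N\ne0$. Suppose that
  the tensor is quantizable. Lemmas \ref{commutator}, \ref{polynomial}
  and~\ref{reduction} give
  \begin{equation}
    \label{exact}
    \half N\phi_-''' = - \CL\eta + 2 \sum_i \gamma_ip_ie^{b_i\tau} ,
    \qquad \eta\in\CF , \quad \gamma_i\in\K ,
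  \end{equation}
  and $\eta\in\CE$ by Lemma~\ref{ode}.

  For $E\in\CE$, let $\res(E)\in\K$ be the constant term of the formal
  series $E\phi$. Since $\CL\phi=0$, we have
  $(\CL\eta)\phi=2(U\phi\eta)'$, and so $\res(\CL\eta)=0$. All
  exponents in $e^{b_i\tau}\phi$ are at least $\beta/2$, so
  $\res(e^{b_i\tau})=0$. Thus the right-hand side of \eqref{exact} has
  zero residue. But
  \begin{equation*}
    \res(\phi_-''') = - \epsilon^3 \sum_{j=1}^r
    j^3 \, \phi_{-j\epsilon} \, \phi_{j\epsilon} ,
  \end{equation*}
  which is nonzero by \eqref{positive}.
\end{proof}

\begin{theorem}
  \label{main}
  A Killing tensor of a Kasner metric is quantizable if and only if it
  is a polynomial in the tensors \eqref{standard}. There is a Killing
  tensor that is not quantizable if and only if the metric is
  resonant.
\end{theorem}
\begin{proof}
  Polynomials in the tensors \eqref{standard} are quantizable. If the
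  metric is not resonant, these are all of the Killing tensors, by
  Lemmas \ref{polynomial}, \ref{reduction} and \ref{denominators} and
  Theorem~\ref{classical}.

  Suppose that the metric is resonant. By Theorem~\ref{classical}, the
  linear integrals have a $\K$-basis $K_0,K_1,\dots,K_m$ consisting of
  Killing tensors, where $K_0$ is exotic and the others are standard.
  By Lemma~\ref{residue}, $K_0$ is not quantizable.

  Let $\CQ\subset\CR[x]$ be the $\K$-span of the quantizable tensors.
  It is a $\K$-algebra containing $K_1,\dots,K_m$. It is stable under
  the derivations $\partial_i$, because the commutator of $\partial_i$
  with a symmetry operator is again a symmetry operator. It does not
  contain $K_0$: otherwise, clearing denominators and taking a
  homogeneous component, we would find a nonzero $N\in\Lambda$ for
  which $NK_0$ is quantizable, contradicting Lemma~\ref{residue}.

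  Let $F$ be a quantizable tensor, and write it as a polynomial over
  $\K$ in $K_0,\dots,K_m$. The vectors $c\in\K^n$ of the $K_j$ are
  linearly independent, so the formal derivatives
  $\partial/\partial K_j$ are realized by $\K$-linear combinations of
  the $\partial_i$. If the polynomial involved $K_0$, a suitable
  iterated derivative of it would have the form
  $\gamma K_0+G(K_1,\dots,K_m)$, with $\gamma\in\K$ nonzero. This
  would imply that $K_0\in\CQ$. Hence $F$ is a polynomial in
  $K_1,\dots,K_m$, and Lemma~\ref{denominators} applies.
\end{proof}

\begin{corollary}
  There is a Lorentzian Ricci-flat metric of dimension $D$ with a
  Killing tensor of rank $k$ that is not quantizable on any nonempty
  open set, in each of the following cases:
  \begin{equation*}
    D\ge11 ,\ k\ge3 ; \qquad D\ge9 ,\ k\ge4 ; \qquad D\ge8 ,\ k\ge5 .
  \end{equation*}
  If $D\le7$, every Killing tensor of a Kasner metric is quantizable.
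\end{corollary}
\begin{proof}
  Consider the following data, where the dots stand for further
  entries equal to $\mu$:
  \begin{equation*}
    \begin{array}{c|c|l|l|c}
      D & \mu & (b_1,\dots,b_n) & \xi & k \\ \hline
      \ge11 & 3 & (2,2,2,2,2,2,3,4,4,4,\dots)
        & 2p_1p_7e^{-\tau} & 3 \\
      \ge9 & 4 & (2,2,2,3,5,5,5,4,\dots)
        & p_1p_4p_8e^{-\tau} & 4 \\
      8 & 4 & (2,2,2,3,5,5,5)
        & p_1p_4 \bigl( 4he^{-\tau}+3U_5 \bigr) & 5
    \end{array}
  \end{equation*}
  Each row satisfies Kasner's conditions. By \eqref{L}, the only
  exponents in $\CL\xi$ are among the $b_i$, and the coefficient of
  $e^{b\tau}$ lies in the ideal $(p_i\mid b_i=b)$ of $\Lambda$. Thus
  \eqref{linear} has a solution with $c_i\in\Lambda$, giving an exotic
  Killing tensor $K$ of the stated rank. By Lemma~\ref{residue}, none
  of the tensors $p_1^jK$, $j\ge0$, is quantizable.

  It remains to show that there is no resonant metric with $n\le6$.
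  Adding entries $b_i=\mu$, we may assume that $n=6$, and we may
  rescale so that $\epsilon=1$. The integers $d_i=\mu-b_i$ satisfy
  $\sum d_i=\mu$ and $\sum d_i^2=\mu^2$. Together with $0$, they fill
  an interval of integers $[-v,u]$, where $u,v\ge1$ and
  $\mu=u+2r\ge u+2$. They therefore consist of
  $1,\dots,u,-1,\dots,-v$, with sum $S_1$ and sum of squares $S_2$,
  and of $q=6-u-v$ further entries in $[-v,u]$. The inequalities
  \begin{align*}
    \max(u+2,S_1-qv) &\le \mu \le S_1+qu , &
    \mu^2 &\le S_2+q\max(u,v)^2
  \end{align*}
  leave four cases:
  \begin{equation*}
    \begin{array}{l|cccc}
      (u,v,\mu) & (2,1,4) & (2,2,4) & (3,1,5) & (3,2,5) \\ \hline
      \text{number of further entries} & 3 & 2 & 2 & 1 \\
      \text{their sum} & 2 & 4 & 0 & 2 \\
      \text{their sum of squares} & 10 & 6 & 10 & 6
    \end{array}
  \end{equation*}
  None of these is realized by integers in $[-v,u]$.
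\end{proof}

\section{The anomaly: general Hamiltonians}

By Lemma~\ref{commutator}, the anomaly of the tensor \eqref{K11}
cancels if we take $W=\frac14$, that is, if we replace the wave
operator of \eqref{g11} by $\Box+1/(9t^2)$. In this section, we
exhibit a vacuum metric for which no such remedy is available.

Take $D=26$ and $\mu=5$, with $b_1=\dots=b_{15}=4$ and
$b_{16}=\dots=b_{25}=6$. Fifteen of the exponents $a_i$ equal
$\frac15$ and ten equal $-\frac15$, so Kasner's conditions hold. We
have $U=U_4e^{4\tau}-he^{5\tau}+U_6e^{6\tau}$. Let
\begin{equation*}
  \xi = p_1 \bigl( 10U_4e^{-2\tau} + 5he^{-\tau} + 4U_6 \bigr) .
\end{equation*}
By \eqref{L},
\begin{equation*}
  \CL\xi = p_1 \bigl( 36U_4U_6-15h^2 \bigr) e^{4\tau}
  + 24p_1U_6^2e^{6\tau} ,
\end{equation*}
so that
\begin{equation*}
  K = \xi p_0 + \bigl( 18U_4U_6-\tfrac{15}{2}h^2 \bigr) x^1
  + 12p_1U_6 \sum_{i=16}^{25} x^ip_i
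\end{equation*}
is a Killing tensor of rank four.

\begin{theorem}
  For this metric, there is no second order operator $P$ with symbol
  $h$ and smooth complex coefficients such that $K$ and all of the
  Killing vectors are $P$-quantizable.
\end{theorem}
\begin{proof}
  Suppose that $P$ is such an operator. There are a unique complex
  one-form $\alpha$ and function $V$ such that
  \begin{equation*}
    P = (\nabla^a+\alpha^a)(\nabla_a+\alpha_a) + V .
  \end{equation*}
  If $Y$ is a Killing vector and $f$ is a function, then $[Y+f,P]$ is
  the variation of $P$ induced by the variations
  $\mathrm{Lie}_Y\alpha-df$ of $\alpha$ and $Y(V)$ of $V$. It follows
  that $d\alpha$ and $V$ are invariant under all Killing vectors. In
  particular, $V$ depends only on $\tau$. At each point, the rotations
  $\mathfrak{so}(15)\oplus\mathfrak{so}(10)$ about that point fix no
  nonzero two-form, so $d\alpha=0$. Conjugating by a nowhere vanishing
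  function, which does not change symbols, we may assume that
  $P=\Box+e^{-5\tau}W(\tau)$.

  By Lemma~\ref{commutator}, there is an element $L\in\CO$ of degree
  two such that
  \begin{equation*}
    XL = \half\xi''' - 2W\xi' - W'\xi .
  \end{equation*}
  By Lemma~\ref{polynomial}, $L$ is polynomial in $x$. The derivatives
  $\partial_iL$ are Killing tensors of rank two. By Carter's theorem
  they are quantizable, and since no $b_i$ equals $\mu$,
  Theorem~\ref{main} shows that they lie in $\Lambda[x]$. Setting
  $x=0$ and using \eqref{X}, we obtain
  \begin{equation*}
    - \CL\eta + 2 \sum_i \gamma_ip_ie^{b_i\tau}
    = \half\xi''' - 2W\xi' - W'\xi ,
  \end{equation*}
  where $\eta=\sum_i\eta_i(\tau)p_i$ and $\gamma_i\in\Lambda$.

  Let $v=e^{6\tau}\eta_1$ and $\partial=d/d\tau$. Take the
  coefficients of $p_1^3$, $p_1h$ and $p_1p_{16}^2$ in this equation,
  and multiply them by $e^{2\tau}$, $e^\tau$ and $1$ respectively.
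  Modulo the complex span $E$ of $e^{4\tau}$, $e^{5\tau}$ and
  $e^{6\tau}$, we find that
  \begin{align*}
    (8-2\partial) v + (10\partial-40) W &\equiv -40 , \\
    (2\partial-7) v + (5\partial-10) W &\equiv -\tfrac52 , \\
    (6-2\partial) v + 4\partial W &\equiv 0 .
  \end{align*}
  The space $E$ is stable under $\partial$. Apply to these three
  equations the cofactors of the last column of their augmented
  matrix, whose entries lie in $\C[\partial]$, and add the results.
  The functions $v$ and $W$ drop out, and we conclude that the
  constant
  \begin{equation*}
    \det
    \begin{pmatrix}
      8 & -40 & -40 \\
      -7 & -10 & -\frac52 \\
      6 & 0 & 0
    \end{pmatrix}
    = -1800
  \end{equation*}
  lies in $E$. This is a contradiction.
\end{proof}

\end{document}
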